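\documentclass[10pt,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage[normalem]{ulem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Smoothness of the density of states of networks with random edge lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a network of quantum wires (quantum graph) whose edge lengths are independent and have a common smooth, compactly supported density. For $\mathbb{Z}^d$-periodic networks the density of states is known to be locally bounded. We prove that it is infinitely differentiable at every positive energy, in every dimension and however weak the disorder. No localization is assumed. At high energies the same holds for arbitrary graphs, together with a pointwise Weyl law. For gamma distributed lengths the density of states of an arbitrary graph is real analytic at all positive energies, with bounds independent of the graph.
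\end{abstract}

\maketitle

The density of states of a periodic medium has singularities, and disorder is expected to remove them. The standard rigorous tool, Wegner's estimate \cite{Weg}, shows only that the density of states is bounded. For the Anderson model, further regularity has been proved in one dimension \cite{SimTay}, at strong disorder or under a localization hypothesis \cite{BCKP,DKM}, and for Cauchy and related heavy-tailed potentials \cite{Llo,AcoKle,KirKri,DFS}. In a quantum graph \cite{BK,KotSmi} the natural source of disorder is the length of the edges. The resulting \emph{random length model} can have localized states on $\mathbb{Z}^d$ \cite{KloPan} and extended states on trees \cite{ASW}. Wegner estimates for it were obtained by Klopp and Pankrashkin \cite{KloPan} and by Lenz, Peyerimhoff, Post and Veseli\'c \cite{LPPV}. They make the integrated density of states locally Lipschitz. As far as we know this is the best general result, and even the continuity of the density of states on $\mathbb{Z}^d$, $d\ge2$, has remained open.

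This Letter settles the question for smooth length distributions. Take, for example, the cubic lattice. With all lengths equal to one, its integrated density of states jumps at the momenta $\pi,2\pi,\ldots$, because of eigenfunctions living on single plaquettes. Now draw the lengths from a smooth density supported in a tiny neighborhood of one. Does any singularity survive, at these momenta or at a possible mobility edge? We show that none does.

To state the results, let $\Gamma$ be a finite graph with $E$ edges and no isolated vertices. Loops and multiple edges are allowed. On every edge we solve $-\psi''=k^2\psi$, with the Kirchhoff--Neumann conditions: at each vertex $\psi$ is continuous and its outgoing derivatives add up to zero. The lengths $l_e$ are independent, with common density $p$ and mean $\bar l$. Writing $k_j\ge0$ for the eigenmomenta, repeated according to multiplicity, and $\langle\cdot\rangle$ for the average over the lengths, we set
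\begin{equation}
N_\Gamma(k)=\frac1E\bigl\langle\#\{j:k_j\le k\}\bigr\rangle .
\end{equation}
The integrated density of states $N$ of a $\mathbb{Z}^d$-periodic network is the pointwise limit of $N_\Gamma$ over growing boxes \cite{LPPV}. (We normalize per edge. The limit exists because cutting a vertex changes the count by at most its degree.) The density of states is $N'$.

Two edges are adjacent if they share a vertex. This defines a distance between edges, and we write $B(e,R)$ for the closed ball of radius $R$ about $e$. We say that $\Gamma$ has \emph{subexponential growth $v$} if, for all $e$ and $R$,
\begin{equation}
|B(e,R)|\le v(R),\qquad \lim_{R\to\infty}\frac{\log v(R)}{R}=0 .
\label{growth}
\end{equation}
All finite pieces of a $\mathbb{Z}^d$-periodic network satisfy this with one polynomial $v$.

Except in (C) below, $p$ is of class $C^{n+2}$, $n\ge1$, with compact support in $(0,\infty)$. A bound on the $n$-th derivative of $N_\Gamma$ means a Lipschitz bound on the preceding one. Our main result is the following.

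(A) \emph{If $\Gamma$ has subexponential growth $v$, then on each compact interval $I\subset(0,\infty)$ the function $N_\Gamma$ and its first $n$ derivatives are bounded by a constant depending only on $n$, $p$, $I$ and $v$. In particular, if $p\in C^\infty$, the density of states of every $\mathbb{Z}^d$-periodic network is $C^\infty$ on $(0,\infty)$.}

Two further statements need no assumption on the growth or on the degrees.

(B) \emph{If $p>0$ on an open interval of length $l_*$, then for $I\subset(2\pi/l_*,\infty)$ these bounds hold uniformly over all finite graphs. Moreover, uniformly over all finite graphs,}
\begin{equation}
N_\Gamma'(k)=\bar l/\pi+O(k^{-n-2}),\qquad k\to\infty .
\label{weyl}
\end{equation}

(C) \emph{If $p(l)\propto l^{\gamma-1}e^{-\lambda l}$ with $\gamma>1$ and $\lambda>0$, then every $k_0>0$ has a complex neighborhood to which all the functions $N_\Gamma$ extend holomorphically with a common bound.}

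All these bounds pass to pointwise limits, and hence to infinite networks.

\paragraph*{\uline{Counting function on the torus.}}
Let $\mathbf S$ be the $2E\times2E$ scattering matrix on directed edges. It is unitary, does not depend on $k$, and connects only directed edges that follow one another. Let $\mathbf Z$ be the diagonal matrix with the entry $z_e$ on both directions of the edge $e$. For $z_e=e^{ikl_e}$ and $k>0$, the multiplicity of $k$ in the spectrum equals $\dim\ker(\mathbf 1-\mathbf{ZS})$ \cite{KotSmi,BK}.

The eigenphases $\theta_j(k)$ of $\mathbf{ZS}$ increase strictly with $k$, and their sum has derivative $2\sum_el_e$. If we choose $\theta_j(0)\in[0,2\pi)$, the number of eigenmomenta in $(0,k]$ is $\sum_j\lfloor\theta_j(k)/2\pi\rfloor$. For $\theta\notin2\pi\mathbb Z$,
\begin{equation}
\Bigl\lfloor\frac\theta{2\pi}\Bigr\rfloor=\frac\theta{2\pi}-\frac12-\frac1\pi\Im\log(1-e^{i\theta}).
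\label{floor}
\end{equation}

Following Barra and Gaspard \cite{BarGas}, we treat the phases $\kappa_e=kl_e \bmod 2\pi$ as coordinates on a torus. For a directed edge $b$ and $0<s<1$ put
\begin{equation}
f_{b,s}(z)=\frac{2i}\pi\bigl[\log(\mathbf 1-s\mathbf{ZS})\bigr]_{bb}.
\label{f}
\end{equation}
A given $k>0$ is almost surely not in the spectrum, since $\det(\mathbf 1-\mathbf{ZS})$ is a nonzero polynomial. Thus (\ref{floor}) and bounded convergence give
\begin{equation}
N_\Gamma(k)=\frac{\bar lk}\pi+c_\Gamma+\lim_{s\uparrow1}\frac1{2E}\sum_b\Re\langle f_{b,s}\rangle ,
\label{count}
\end{equation}
with a constant $|c_\Gamma|\le2$. It is therefore enough to prove our bounds for $\Re\langle f\rangle$, where $f=f_{b,s}$, uniformly in $b$ and $s$.

We use two properties of $f$. First, it is holomorphic near the closed polydisc $\max_e|z_e|\le1$, and there
\begin{equation}
|\Re f|\le1 .
\label{bounded}
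\end{equation}
This follows from the spectral theorem on the torus and from the maximum principle inside. Second, expanding the logarithm writes $f=\sum_\alpha f_\alpha z^\alpha$ as a sum over closed paths through $b$. Hence \emph{the edges occurring in any monomial form a connected set that contains the edge $o$ underlying $b$.} We call $o$ the root.

Integrals over phases are taken with respect to $d\kappa/2\pi$. Let $\mathcal A$ be the complex Banach space of series $g(\kappa)=\sum_{q\ge1}g_qe^{-iq\kappa}$ with the norm $\|g\|=\sum_q|g_q|$. The density of $\kappa_e$ is
\begin{equation}
w_k=1+\Re g(k),\qquad g_q(k)=2\int e^{iqkl}p(l)\,dl .
\end{equation}
Integration by parts gives
\begin{equation}
|\partial_k^jg_q(k)|\le Cq^j(qk)^{-n-2},\qquad 0\le j\le n .
\label{decay}
\end{equation}
So $k\mapsto g(k)$ is a $C^n$ curve in $\mathcal A$, and the densities $w_k$, $k\in I$, have a common Lipschitz constant $\Lambda\ge1$.

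Now give each edge its own $g^e\in\mathcal A$ and define
\begin{equation}
\Phi=\int f\prod_e(1+\Re g^e)=\sum_\alpha f_\alpha\prod_{e:\,\alpha_e>0}\frac{g^e_{\alpha_e}}2 .
\label{Phi}
\end{equation}
We write $\Phi(g)$ when all $g^e$ equal $g$, so that $\langle f\rangle=\Phi(g(k))$. Expansions of this kind were estimated term by term by Joye \cite{Joy} for one-dimensional unitary band matrices. We instead combine the two sides of (\ref{Phi}). The sum shows that $\Phi$ is a \emph{holomorphic} polynomial in the $g^e$. The integral shows that $|\Re\Phi|\le1$ as long as all the densities $1+\Re g^e$ are nonnegative.

Such information controls derivatives. If $F$ is holomorphic on a polydisc of radius $\rho$ about the origin and $|\Re F|\le M$, then its Taylor coefficients obey
\begin{equation}
|F_\alpha|\le2M\rho^{-|\alpha|},\qquad\alpha\ne0 .
\label{cauchy}
\end{equation}
Indeed, for $r<\rho$ the number $F_\alpha r^{|\alpha|}$ is a Fourier coefficient of $2\Re F$ on the torus of radius $r$.

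\paragraph*{\uline{Phases that fill the circle.}}
We begin with the simple case of a strictly positive phase density, which yields (B) and (C). Suppose $w_k\ge\rho>0$. Then $|\Re\Phi|\le1$ on the ball of radius $\rho$ about $g(k)$ in $\mathcal A$. Applying (\ref{cauchy}) to $\Phi(g(k)+\sum_it_ih_i)$, we bound the differentials of $\Phi$ at $g(k)$ by
\begin{equation}
\bigl|D^j\Phi[h_1,\ldots,h_j]\bigr|\le2(j/\rho)^j\prod_{i}\|h_i\| .
\label{easy}
\end{equation}
For $k>2\pi/l_*$ the density
\[
w_k(\kappa)=\frac{2\pi}k\sum_{j\in\mathbb Z}p\Bigl(\frac{\kappa+2\pi j}k\Bigr)
\]
is positive and continuous in $(k,\kappa)$, so one $\rho$ serves for all $k\in I$. The chain rule now gives the first part of (B). For large $k$ we may take $\rho=1-\|g(k)\|$ and obtain
\[
\Bigl|N'_\Gamma(k)-\frac{\bar l}\pi\Bigr|\le\frac{2\|g'(k)\|}{1-\|g(k)\|} .
\]
Together with (\ref{decay}), this proves (\ref{weyl}).

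For the gamma density, $g_q(k)=2(1-iqk/\lambda)^{-\gamma}$. Since $\gamma>1$, this defines a holomorphic map from the half-plane $\Re k>0$ to $\mathcal A$. Also $\rho:=\min w_{k_0}>0$. Choose a disc about $k_0$ on which $\|g(k)-g(k_0)\|\le\rho/2$. There (\ref{cauchy}) gives $|\Phi(g(k))-\Phi(g(k_0))|\le2$. Hence
\[
\tfrac12\Bigl(\Phi(g(k))+\overline{\Phi(g(\bar k))}\Bigr)
\]
is a holomorphic extension of $\Re\langle f\rangle$ bounded by $3$. Vitali's theorem, applied in (\ref{count}), proves (C).

At weak disorder or low momentum, a compactly supported $p$ produces phases confined to a short arc. Arbitrarily small perturbations of $g$ then make the density negative, and the argument breaks down. We will show that the negative part does no harm once the neighboring edges have been averaged too.

\paragraph*{\uline{The effect of an absorbing edge.}}
Call $u$ \emph{positive} if it is the real part of a function holomorphic near a closed unit polydisc and $u\ge0$ on that polydisc. Integrating $z_e$ against the constant density $1$ sets $z_e=0$, which describes a perfectly absorbing edge. Integrating against a translate of the Poisson kernel $P_r$ places $z_e$ on the circle of radius $r$. This is the circular form of Lloyd's averaging \cite{Llo}. Harnack's inequality on a complex line through the origin gives
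\begin{equation}
\frac{1-r}2\,u(0)\le u(z)\le\frac2{1-r}\,u(0)
\label{harnack}
\end{equation}
whenever $\max_e|z_e|\le r<1$.

Fix a $\Lambda$-Lipschitz probability density $w$ on the circle. For a positive $u$ and a set $T$ of edges, let $a_T$ be the average of $u$ when $z_x=0$ for $x\in T$ and all its other variables have independent phases with density $w$. Abbreviate $a=a_\emptyset$ and $a_e=a_{\{e\}}$. Our aim is the inequality $a_e\le Ca$ for edges $e$ far from the root. We reach it in three steps.

\emph{Step 1: comparison with the center.} Let $u$ be a positive function of $m$ variables. Let $w_x\ge0$ be $\Lambda$-Lipschitz functions with $\int w_x\le1+\Lambda/m$. We claim that, with $C$ depending only on $\Lambda$,
\begin{gather}
\int u\prod_xw_x\le Cm^{3/2}u(0),\label{upper}\\
u(0)\le Cm^{11}\Bigl(a+\sum_xa_x\Bigr).\label{lower}
\end{gather}

For $0<\sigma\le1$ put $r=1-\sigma^{3/2}$. Since $\int|\kappa|P_r(\kappa)\le C(1-r)^{2/3}$, every $\Lambda$-Lipschitz function differs from its convolution with $P_r$ by at most $C_1\sigma$.

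Take first $\sigma=1/m$, so that $w_x\le P_r*w_x+C_1/m$. Integrating against the right side amounts to integrating $z_x$ against a positive measure on $|z_x|\le r$ of mass at most $1+(\Lambda+C_1)/m$. The upper bound in (\ref{harnack}) now gives (\ref{upper}). In particular, $a_T\le Cm^{3/2}u(0)$ for every $T$.

For general $\sigma$, the lower bound in (\ref{harnack}) gives
\[
u(0)\le\frac2{\sigma^{3/2}}\int u\prod_x(P_r*w)\le\frac2{\sigma^{3/2}}\sum_T(C_1\sigma)^{|T|}a_T .
\]
If $C_1\sigma m\le1$, then $\sum_{|T|\ge2}(C_1\sigma)^{|T|}\le(C_1\sigma m)^2$. The terms with $|T|\ge2$ therefore contribute at most $C\sigma^{1/2}m^{7/2}u(0)$ to the right side. This is less than $u(0)/2$ when $\sigma$ is a small constant times $m^{-7}$, and (\ref{lower}) follows.

\emph{Step 2: long paths.} An \emph{$R$-chain from $e$} is a sequence of $R$ distinct edges, different from $e$, in which the first is adjacent to $e$ and each of the others is adjacent to its predecessor. Every such chain lies in $B(e,R)$. There are at most $\Delta^R$ of them, where $\Delta=v(1)$.

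Say that $u=\Re F$ is \emph{linked at $e$} if every monomial of $F$ containing $z_e$ also contains all the variables of some $R$-chain from $e$. The functions $1\pm\Re f$ are linked at every edge farther than $R$ from the root. The property is preserved when variables are set to zero. It is also preserved when variables outside $B(e,R)$ are fixed or integrated out.

We claim that there are $R$ and $C_2\ge1$, depending only on $\Lambda$ and $v$, such that \emph{every positive $u$ linked at $e$ satisfies}
\begin{equation}
a_e\le C_2a+\frac1{2v(R)}\sum_{x\in B(e,R)}a_x .
\label{local}
\end{equation}

The inequality is linear in $u$, so we may fix the variables outside $B=B(e,R)$ and average over them at the end. Let $m=|B|$ and $B'=B\setminus\{e\}$. If $m\le R$, there are no chains, $u$ does not depend on $z_e$, and $a_e=a$. So assume $m>R$. Put
\[
\varepsilon=(4\Delta)^{-2},\qquad\delta=\varepsilon/(2\Lambda),
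\]
and require $R\ge1/\delta$.

Let $u^0$ be $u$ with $z_e=0$, and let $u^1$ be $u$ with $z_e$ integrated against $w$. Both are positive functions of the variables in $B'$. Every monomial of their difference contains an $R$-chain from $e$. Split $w=w^++w^-$, where $w^+=(w-\varepsilon)_+$ and $w^-=\min(w,\varepsilon)$. Then
\[
a_e=\sum_{G\subset B'}I_G,\qquad I_G=\int u^0\prod_{G}w^+\prod_{B'\setminus G}w^- .
\]
Call $G$ \emph{blocking} if it contains at least $R/2$ edges of every $R$-chain from $e$.

The non-blocking sets are handled by a Peierls count. Each of them is disjoint from some subset $T$ of a chain with $|T|\ge R/2$, and there are at most $(2\Delta)^R$ such $T$. The sum of $I_G$ over all $G$ disjoint from $T$ is the integral of $u^0$ against $w^-$ on $T$ and $w$ elsewhere. This is at most $\varepsilon^{|T|}a_{T\cup\{e\}}$. By (\ref{upper}) and the choice of $\varepsilon$,
\begin{equation}
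\sum_{G\ \text{non-blocking}}I_G\le C2^{-R}m^{3/2}u(0).
\label{nonblock}
\end{equation}

For a blocking $G$ we rotate all its phases together. Let $y=(w-\varepsilon+\Lambda/m)_+$. The Lipschitz bound and $\Lambda/m\le\varepsilon/2$ imply
\begin{equation}
\begin{aligned}
y(\kappa-t)&\ge w^+(\kappa)&&\text{for }|t|\le1/m,\\
y(\kappa-t)&\le w(\kappa)&&\text{for }|t|\le\delta .
\end{aligned}
\label{shift}
\end{equation}
For any $G\subset B'$ and $j=0,1$, define the nonnegative periodic functions
\[
H^j_G(t)=\int u^j\prod_{x\in G}y(\kappa_x-t)\prod_{x\in B'\setminus G}w^-(\kappa_x).
\]
A monomial of total degree $q$ in the variables of $G$ contributes only the frequencies $\pm q$. If $G$ is blocking, $H^0_G-H^1_G$ thus has no frequency of modulus less than $R/2$.

We exploit this gap in the classical way (compare \cite{Ing}), by testing against a kernel of low degree. Take $K(t)=\cos^{2M}(t/2)$ with $M=\lceil R/2\rceil-1$. It is a trigonometric polynomial of degree $M<R/2$, so
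\[
\int_{-\pi}^\pi KH^0_G\,dt=\int_{-\pi}^\pi KH^1_G\,dt .
\]
For $|t|\le1/m$ we have $K\ge1/2$ and, by (\ref{shift}), $H^0_G\ge I_G$. For $|t|\le\delta$ we have $K\le1$ and $H^1_G\le a$. For $\delta\le|t|\le\pi$ we have $K\le Ce^{-cR}$, where $C$ and $c>0$ depend only on $\delta$. Consequently
\begin{equation}
\frac{I_G}m\le2\pi a+Ce^{-cR}\int_{-\pi}^\pi H^1_G\,dt .
\label{block}
\end{equation}

The mean of $H^1_G$ over $t$ retains only the monomials that contain no variable of $G$. It is therefore obtained by replacing each factor $y(\kappa_x-t)$ with the constant $\bar y=\int y$. Summing over all $G\subset B'$,
\[
\sum_G\int_{-\pi}^\pi H^1_G\,\frac{dt}{2\pi}=\int u^1\prod_{B'}(\bar y+w^-)\le Cm^{3/2}u(0).
\]
Here (\ref{upper}) applies because $\bar y+w^-$ is $\Lambda$-Lipschitz and has integral at most $1+\Lambda/m$. Combining this with (\ref{nonblock}) and (\ref{block}), and decreasing $c$ if necessary, we get
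\[
a_e\le2\pi m2^ma+Cm^{5/2}e^{-cR}u(0).
\]
Now insert (\ref{lower}) and $m\le v(R)$. The last term is at most $Cv(R)^{14}e^{-cR}\bigl(a+\sum_{x\in B}a_x\bigr)$, where $C$ and $c$ depend only on $\Lambda$ and $\Delta$. By (\ref{growth}) we can fix $R\ge1/\delta$ with $Cv(R)^{15}e^{-cR}\le1/2$. This proves (\ref{local}).

\emph{Step 3: iteration.} Suppose in addition that $w\ge\eta$, where $0<\eta\le1/2$, and put
\begin{equation}
J=\lceil\log_2(1/\eta)\rceil,\qquad L=JR .
\label{L}
\end{equation}
Let $u$ be a positive function whose variables include those of $B(e,L)$, and which is linked at every edge of $B(e,L-R)$. Then
\begin{equation}
a_e\le C_3a,\qquad C_3=2C_2+1 .
\label{absorb}
\end{equation}
To see this, let $\mu_j$ be the maximum of $a_x$ over $x\in B(e,jR)$. By (\ref{local}), $\mu_j\le C_2a+\mu_{j+1}/2$ for $j<J$. Since $w\ge\eta$, we also have $\mu_J\le a/\eta$. Hence $\mu_0\le2C_2a+2^{-J}a/\eta\le C_3a$.

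The constant in (\ref{absorb}) does not depend on $\eta$. Only the size of the averaged region does, and it does so logarithmically.

\paragraph*{\uline{Smoothness at all momenta.}}
Let $w=1+\Re g$, with $g\in\mathcal A$, be $\Lambda$-Lipschitz and satisfy $w\ge\eta$. The bound (\ref{easy}) for the $j$-th differential of $\Phi$ at $g$ is of order $\eta^{-j}$. We improve it to
\begin{equation}
\bigl|D^j\Phi[h_1,\ldots,h_j]\bigr|\le C\eta^{-1/2}\prod_i\|h_i\|
\label{main}
\end{equation}
for every $j\ge1$, with $C$ depending only on $j$, $\Lambda$ and $v$.

Assume $\|h_i\|\le1$. Color the edges greedily with at most $v(2jL)$ colors, so that distinct edges of one color are more than $2jL$ apart. Split each direction $h_i$ according to the color of the edge on which it acts. By multilinearity, the differential becomes a sum of at most $v(2jL)^j$ terms, one for each choice of color classes $A_1,\ldots,A_j$. Each term is the coefficient of $t_1\cdots t_j$ in the holomorphic polynomial $F(t)$ obtained from (\ref{Phi}) with
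\[
g^e=g+\sum_{i:\,e\in A_i}t_ih_i .
\]
Put $\tau=1/(2jC_3)$ and let $|t_i|\le\tau/j$. An edge of $A=A_1\cup\dots\cup A_j$ then carries a real density $w+\varphi_e$, with $|\varphi_e|\le\tau$ and $\int\varphi_e=0$. Every other edge carries $w$. We show that $|\Re F|\le2$, although the perturbed densities may be negative.

Join two edges of $A$ when their distance is at most $2L$, and call the connected components clusters. A cluster has at most $j$ edges. Otherwise it would contain a connected set of $j+1$ edges, and two of these would have the same color and be within distance $2jL$. For a cluster $X$ let $Q_X=\bigcup_{e\in X}B(e,L)$. The blocks $Q_X$ are disjoint, so at most one of them contains the root.

Start from either of the positive functions $1\pm\Re f$, and integrate out, one block at a time, the blocks that do not contain the root. We claim that the function remains positive. It remains the real part of a holomorphic function because the densities are real. Suppose it is nonnegative before $Q_X$ is treated, and fix all its remaining variables outside $Q_X$. The resulting function $u$ is linked at every edge of $B(e,L-R)$ for each $e\in X$. Applying (\ref{absorb}) repeatedly, with more and more variables set to zero, gives $a_T\le C_3^{|T|}a$ for $T\subset X$. On expanding the product of the densities, we find that the integral of $u$ over $Q_X$ is at least
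\[
a-\sum_{\emptyset\ne T\subset X}\tau^{|T|}a_T\ge\bigl(2-(1+C_3\tau)^j\bigr)a\ge0 .
\]
This proves the claim.

All the densities have integral one, so the partially integrated $f$ still satisfies (\ref{bounded}). At most $j$ perturbed densities remain, each of $L^1$ norm at most $1+\tau$. Thus $|\Re F|\le(1+\tau)^j\le2$. By (\ref{cauchy}), the left side of (\ref{main}) is at most $4(j/\tau)^jv(2jL)^j$. By (\ref{growth}) and (\ref{L}), this is $O(\eta^{-1/2})$, and (\ref{main}) is proved.

It remains to remove the lower bound on the density. For $k\in I$ and $0\le\eta\le1/2$ set
\[
\Psi(k,\eta)=\Phi\bigl((1-\eta)g(k)\bigr).
\]
The corresponding density $(1-\eta)w_k+\eta$ is $\Lambda$-Lipschitz and at least $\eta$. The chain rule, (\ref{decay}) and (\ref{main}) give, for $1\le j\le n$ and $\eta>0$,
\[
|\partial_k^j\Psi|+|\partial_\eta\partial_k^j\Psi|\le C\eta^{-1/2},
\]
where $C$ depends only on $n$, $p$, $I$ and $v$. As $\Phi$ is a continuous polynomial on $\mathcal A$, these derivatives are continuous up to $\eta=0$. Therefore
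\[
|\partial_k^j\Psi(k,0)|\le|\partial_k^j\Psi(k,\tfrac12)|+C\int_0^{1/2}\frac{d\eta}{\sqrt\eta}\le2\sqrt2\,C .
\]
Since $\Psi(k,0)=\langle f\rangle$, formula (\ref{count}) completes the proof of (A).

The proof of (\ref{main}) used only the bound (\ref{bounded}), the connectedness of the monomials and the growth condition. It therefore covers a second family of models. Let $\mathbf S$ be a unitary operator of finite range on $\ell^2(\mathbb Z^d)$, and let $\mathbf Z$ be diagonal, with independent phases having a common $C^\infty$ density. Then \emph{the averaged spectral measure $\nu$ of $\mathbf{ZS}$ at the origin has a $C^\infty$ density,} even if the phases are confined to a short arc.

Indeed, let sites play the role of edges, two sites being adjacent when they are within the range of $\mathbf S$. Use (\ref{f}) with $b$ the origin and $\mathbf S$ compressed to a box. The bound (\ref{bounded}) holds for contractions by unitary dilation. Rotating all phases by $-\theta$ replaces $g_q$ with $g_qe^{-iq\theta}$, which is a smooth curve in $\mathcal A$. So each $\theta$-derivative of $\Re\langle f\rangle$ is bounded uniformly in $s$ and in the box. In the infinite volume limit the first derivative equals $\pi^{-1}\bigl(1-\int P_s(\phi-\theta)\,d\nu(\phi)\bigr)$. Letting $s\uparrow1$ gives the claim.

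\paragraph*{\uline{Conclusions.}}
Smooth randomness of the lengths removes every singularity from the density of states of a periodic network at positive energy. The argument never distinguishes localized from extended states. A mobility edge in this model, wherever one exists, is thus not a singular point of any derivative of the density of states. For gamma distributed lengths, whose variance can be arbitrarily small, it does not even break analyticity. Only the unitarity, locality and $k$-independence of $\mathbf S$ were used, so Dirichlet ends and fixed magnetic fluxes may be added.

Some regularity of $p$ is necessary. For a single edge,
\[
N'_\Gamma(k)=\sum_{j\ge1}\frac{\pi j}{k^2}\,p\Bigl(\frac{\pi j}k\Bigr),
\]
which for a narrowly supported $p$ is exactly as smooth as $p$. On $\mathbb Z^d$, $d\ge2$, an atom in the length distribution produces a positive density of equilateral plaquettes, and hence jumps of $N$. We have not tried to minimize the number of derivatives lost between $p$ and $N$.

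Several questions remain. On graphs of exponential growth, such as regular trees, our results require the phases to fill the circle, and we do not know whether this can be avoided. Vertex conditions of $\delta$ type and potentials on the edges make the scattering amplitudes depend on $k$ and are not covered. Finally, it would be interesting to find the exact regularity on $\mathbb Z^d$ for uniformly distributed lengths, where nearly equilateral plaquettes may leave singularities of finite order.

\end{document}
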